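\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\g}{\gamma}
\newcommand{\D}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\w}{\widetilde}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[ ]{A short proof of non-existence for Bartnik's static extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson showed that Bartnik boundary data $(\g, H)$ on $S^2$ have no static vacuum extension when the Gauss curvature
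of $\g$ is a Morse function and $H > 0$ is small. We give a short proof, based on one conformal gluing and the sharp
Sobolev inequality on $S^2$. It uses no minimal surfaces and no compactness or blow-up analysis of static metrics.
The proof applies to every non-round $\g$ and requires only that $H$ be small in $L^2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B \subset \bR^3$ be the open unit ball, $M \simeq \bR^3 \setminus B$ and $\Si = \p M \simeq S^2$. A \emph{static vacuum
solution} on $M$ is a Riemannian metric $g$ together with a function $u > 0$ satisfying
\be \label{stat}
u \Ric_g = D^2 u, \ \ \D u = 0.
\ee
Such a metric is scalar-flat. All solutions are assumed asymptotically flat (AF), in that $g - g_{Eucl}$ and $u - 1$ are
$O_2(r^{-\delta})$ for some $\delta \in (\frac12, 1)$. As in \cite{A1}, they are $C^{k,\alpha}$ up to $\Si$, where $k \geq 4$ and
$\alpha \in (0,1)$ are fixed. The \emph{Bartnik data} of a solution are the induced metric $\g$ on $\Si$ and the mean curvature $H$
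of $\Si$ with respect to the unit normal $N$ pointing into $M$.

In connection with his quasi-local mass, Bartnik \cite{Ba1}, \cite{Ba2} conjectured that each pair $(\g, H)$ with $H > 0$
comes from a unique static vacuum solution. Anderson disproved the existence statement by means of the following result,
cf.~\cite[Theorems 1.1 and 3.5]{A1}.

\begin{theorem} \label{main}
Given $C < \infty$ and $\mu_0 > 0$, there is $H_0 = H_0(C, \mu_0) > 0$ with the following property. Let $\g$ be a smooth metric on
$S^2$ with $\|\g\|_{C^{k,\alpha}} \leq C$. Suppose that at each critical point of the Gauss curvature $K_\g$ where $K_\g > 0$, the
eigenvalues of $D^2 K_\g$ have absolute value at least $\mu_0$. If
$$0 < H < H_0,$$
then no static vacuum solution has Bartnik data $(\g, H)$.
\end{theorem}

The bound on $\g$ is understood to control both $\g$ and $\g^{-1}$ in a fixed atlas. This is also implicit in \cite{A1}, where the
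proof passes to a limit metric. In \cite[Theorem 3.5]{A1}, $H_0$ depends in addition on the $C^{k-1,\alpha}$ norm of $H$; this
dependence will not be needed.

The original proof takes a limit of solutions as $H \to 0$ and applies the black hole uniqueness theorem. When $\Si$ is
outer-minimizing, the limit is provided by the compactness theorem of Anderson-Khuri \cite{AK}, cf.~\cite{AJ} and
\cite[Proposition 3.1]{A2}. The general case in \cite{A1} requires passing to the outer-minimizing hull, a blow-up analysis
along the hull, and a regularity theory for minimal surfaces in static metrics.

We take limits only of functions on $S^2$, and never of the metrics $g$. This leads to a stronger statement. Call a metric on
$S^2$ \emph{round} if it is isometric to a Euclidean sphere of some radius.

\begin{theorem} \label{round}
Let $(M, g_i, u_i)$ be static vacuum solutions with Bartnik data $(\g_i, H_i)$. If $\g_i$ converges in $C^2$ to a metric $\g$ and
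$$\int_{\Si} H_i^2 \, dv_{\g_i} \to 0,$$
then $\g$ is round.
\end{theorem}

Thus the Morse condition may be replaced by the condition that $\g$ is not round, as expected in \cite{A1}, \cite{A2}.

\medskip

The idea of the proof is as follows. Since $u > 0$, the mass of $g$ is at most the capacity of $\Si$. On the other hand,
uniformization identifies $\Si$ conformally with $\p B$, so that after a conformal change on each side the Euclidean ball can be
glued into $M$. The positive mass theorem then bounds the mass from below. For small $H$ the two bounds are compatible only if the
conformal factor on the ball is nearly extremal for the Sobolev inequality, while the one on $M$ is nearly constant along $\Si$.
Extremals correspond to round metrics, and so $\g$ is nearly round.

Conformal gluing followed by the positive mass theorem is the method of Bunting and Masood-ul-Alam \cite{BM}. It was developed
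for capacity estimates by Bray \cite{Br}, Mantoulidis-Miao-Tam \cite{MMT} and Hirsch-Miao \cite{HM}, with a conformal copy of $M$
itself as the fill-in. The closest earlier work to the argument here is that of Miao \cite{M2}. He observed that static extensions
have mass at most their capacity, and proved the estimate \eqref{flux} below. He also obtained a lower bound for the
mass-to-capacity ratio in terms of $\int H^2$, extending \cite{BrM}. What we add is the use of the Euclidean ball as the fill-in,
which makes the mass bound sensitive to the boundary metric. The role of the Sobolev inequality is analogous to that of the Dirac
eigenvalue estimate in Herzlich's positive mass theorem with boundary \cite{He}.

In \S 2 we state the standard results to be used and collect three estimates for the capacity potential. Both theorems are proved in
\S 3. The Appendix, \S 4, contains a proof of \eqref{flux}.

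\section{Mass and Capacity}

We may assume throughout that $g$ and $u$ are smooth up to $\Si$. Indeed, solutions of \eqref{stat} are smooth in the interior in
harmonic coordinates. In Theorem \ref{round} one may therefore move $\Si$ slightly into $(M, g_i)$, to a smooth surface whose data are
within $1/i$ of $(\g_i, H_i)$ in $C^2 \times C^0$.

Let $\g_0$ be the standard metric on $S^2 = \p B$, with area form $dv_0$. Integrals written as $\int_{S^2}$ are taken with respect to
$dv_0$, and those written as $\int_\Si$ with respect to $dv_\g$. Extend a function $F$ on $S^2$ harmonically to $B$, and set
$$P_0 F = \p_r F + \tfrac12 F, \qquad E(F) = \int_{S^2} F P_0 F = \int_B |dF|^2 + \tfrac12 \int_{S^2} F^2 .$$
For a M\"obius transformation $\tau$ of $S^2$, define $|\tau'|$ by $\tau^* \g_0 = |\tau'|^2 \g_0$. Recall that $|\tau'|^{-1}$ is the
restriction to $S^2$ of an affine function on $\bR^3$. We use the following three general results.

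\medskip

{\bf A. Positive mass theorem with corners} \cite[Theorem 1]{M1}. Suppose $\bar B$ and $M$ carry scalar-flat metrics, smooth up to the
boundary, with $M$ AF. Suppose they induce the same metric on $\p B = \Si$ and the same mean curvature, with respect to the
normals pointing out of $B$ and into $M$. Then the ADM mass of $M$ is non-negative.

\medskip

{\bf B. Sharp Sobolev inequality} \cite{L}, \cite{Be}. For all $F \in H^{1/2}(S^2)$,
\be \label{sob}
E(F) \geq \sqrt{\pi}\, \Big(\int_{S^2} F^4\Big)^{1/2}.
\ee
Moreover, extremizing sequences converge modulo the M\"obius group, cf.~\cite{Li} or \cite[Lemma 2]{CFW}. That is, if $F_i \geq 0$,
$\int_{S^2} F_i^4 = 4\pi$ and $E(F_i) \to 2\pi$, then there are M\"obius transformations $\tau_i$ such that
$|\tau_i'|^{1/2} F_i \circ \tau_i \to 1$ in $L^4$.

\medskip

{\bf C. Continuity of uniformization} \cite{ES}. If smooth metrics $\g_i$ on $S^2$ converge in $C^2$ to a metric $\g$, then there are
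smooth conformal diffeomorphisms $(S^2, \g_0) \to (S^2, \g_i)$ which converge in $C^1$ to a conformal diffeomorphism
$(S^2, \g_0) \to (S^2, \g)$.

\medskip

Now fix a static vacuum solution $(M, g, u)$, of ADM mass $m$. A harmonic function $v$ on $M$ with $v \to 1$ at infinity has an expansion
\be \label{exp}
v = 1 - \frac{a}{r} + O_2(r^{-1-\delta}), \qquad 4\pi a = \int_\Si N(v),
\ee
cf.~\cite[Lemma A.2]{MMT}. If $v > 0$, then $v^4 g$ is AF and scalar-flat, with mass $m - 2a$ and boundary mean curvature
$v^{-3}(Hv + 4N(v))$.

Let $\f$ be the capacity potential, i.e.~the harmonic function with $\f = 0$ on $\Si$ and $\f \to 1$ at infinity, and put
$$p = N(\f).$$
By the Hopf lemma $p > 0$. The capacity of $\Si$ is $\frac{1}{4\pi}\int_\Si p$. For a function $f$ on $\Si$, let $\hat f$ be its harmonic
extension to $M$ tending to $0$ at infinity, and let $\Lambda f = -N(\hat f)$. The operator $\Lambda$ is symmetric,
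$\int_\Si f \Lambda f = \int_M |d\hat f|^2$ and $\Lambda 1 = p$. In particular
\be \label{green}
\int_\Si \Lambda f = \int_\Si p f.
\ee

\begin{lemma} \label{cap}
Let $\e = \|H\|_{L^2(\Si)}$. Then
\begin{align}
4\pi m &\leq \int_\Si p, \label{mc} \\
\int_\Si p f^2 &\leq \int_\Si f \Lambda f \quad \text{for all smooth } f, \label{trace} \\
\|p\|_{L^2(\Si)} &\leq \sqrt{\pi} + \tfrac14 \e. \label{flux}
\end{align}
\end{lemma}

\begin{proof}
The mass is given by the Komar formula $4\pi m = \int_\Si N(u)$. (Insert \eqref{stat} and the expansion \eqref{exp} of $u$ into
$8\pi m = -\lim \int_{S_r} r \Ric(\p_r, \p_r)$, cf.~\cite{MT}.) Hence by \eqref{green},
$$4\pi m = \int_\Si \Lambda(1-u) = \int_\Si p(1-u) \leq \int_\Si p.$$
Next, $G = 1 - \f$ is positive and harmonic, so that
$$|d\hat f|^2 - \dv (\hat f^2 \nabla \log G) = |d\hat f - \hat f \, d\log G|^2 \geq 0.$$
The vector field here is $O(r^{-3})$, and $N(\log G) = -p$ on $\Si$. Integration over $M$ gives \eqref{trace}.

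The estimate \eqref{flux} is due to Miao \cite{M2}, and holds for any scalar-flat AF metric on $M$. It follows from the Bochner formula
and the Gauss-Bonnet theorem on the level sets of $\f$; the proof is given in \S 4.
\end{proof}

\section{Non-existence}

The main step is the following inequality on the boundary. We identify $\Si$ conformally with $\p B$, so that $\g = \psi^4 \g_0$ for a
smooth function $\psi > 0$.

\begin{proposition} \label{glue}
If $\e < 4\sqrt{\pi}$, there is a smooth function $f > 0$ on $\Si$ such that
\be \label{key}
E(\psi f) + 2\int_\Si p (f-1)^2 \leq \int_\Si (p + \tfrac14 H) f^2 .
\ee
\end{proposition}

\begin{proof}
Set $Pf = \psi^{-3} P_0(\psi f)$, so that $\int_\Si f P f = E(\psi f)$, and let
$$L = P + \Lambda - \tfrac14 H.$$
Both $\p_r$ and $\Lambda$ are Dirichlet-to-Neumann maps. Hence $L$ is a self-adjoint elliptic pseudodifferential operator on
$(\Si, \g)$, with principal symbol $2|\xi|_\g$, cf.~\cite[Chapter 7]{T}. By \eqref{sob} and the Cauchy-Schwarz inequality,
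$$\int_\Si f L f \geq (\sqrt{\pi} - \tfrac14 \e) \|f\|_{L^4(\Si)}^2 .$$
Thus $L$ is positive definite, and the equation
\be \label{Lf}
Lf = 2p
\ee
has a smooth solution, which is the unique minimizer of $\int_\Si (fLf - 4pf)$ on $H^{1/2}(\Si)$. By the Dirichlet principle, replacing
$f$ by $|f|$ does not increase this functional, so $f \geq 0$. If $f(x) = 0$, then the harmonic extensions of $\psi f$ to $B$ and of $f$
to $M$ both attain their minimum at $x$. This gives $Lf(x) \leq 0$, contradicting \eqref{Lf}. Hence $f > 0$.

Now let $v = \f + \frac12 \hat f$ on $M$, and let $w$ be the harmonic extension of $\frac12 \psi f$ to $B$. Both are positive and harmonic,
and $v \to 1$ at infinity. The metrics $v^4 g$ on $M$ and $w^4 g_{Eucl}$ on $\bar B$ are thus scalar-flat. They induce the same boundary
metric, since $w = \psi v$ on $\Si$. By \eqref{Lf}, on $\Si$ one has
$$N(v) = p - \tfrac12 \Lambda f = Pv - \tfrac14 Hv,$$
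and so the mean curvatures also agree:
$$v^{-3}(Hv + 4N(v)) = 4v^{-3} Pv = 4 w^{-3} P_0 w = w^{-3}(2w + 4\p_r w).$$
By {\bf A}, the mass of $v^4 g$ is non-negative. Using \eqref{exp}, \eqref{green} and \eqref{mc}, this gives
$$0 \leq 4\pi m - 2\int_\Si N(v) = 4\pi m - 2\int_\Si p + \int_\Si pf \leq \int_\Si p(f-1).$$
Finally, multiply \eqref{Lf} by $f$ and integrate. By \eqref{trace} and the last inequality,
$$E(\psi f) + \int_\Si (p - \tfrac14 H) f^2 \leq \int_\Si fLf = 2\int_\Si pf \leq \int_\Si p(4f - 2).$$
Since $4f - 2 = 2f^2 - 2(f-1)^2$, this is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{round}]
By {\bf C}, after reparametrizing we have $\g_i = \psi_i^4 \g_0$ and $\g = \psi^4 \g_0$, where $\psi_i \to \psi > 0$ uniformly. Since
$\e_i = \|H_i\|_{L^2} \to 0$, Proposition \ref{glue} gives functions $f_i > 0$ for $i$ large. Set
$$F_i = \lambda_i \psi_i f_i, \qquad \Psi_i = \lambda_i \psi_i, \qquad q_i = \psi_i^2 p_i,$$
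where the constant $\lambda_i > 0$ is chosen so that $\int_{S^2} F_i^4 = 4\pi$. By \eqref{flux},
$\|q_i\|_{L^2(S^2)} \leq \sqrt{\pi} + \frac14 \e_i$. Multiplying \eqref{key} by $\lambda_i^2$ and applying the Cauchy-Schwarz inequality
twice gives
$$E(F_i) + 2\int_{S^2} q_i (F_i - \Psi_i)^2 \ \leq \ \int_{S^2} q_i F_i^2 + \tfrac12 \sqrt{\pi}\, \e_i \ \leq \ 2\pi + \sqrt{\pi}\, \e_i .$$
On the other hand, $E(F_i) \geq 2\pi$ by \eqref{sob}. It follows that $E(F_i)$ and $\int_{S^2} q_i F_i^2$ both tend to $2\pi$, and that
\be \label{two}
\int_{S^2} q_i (F_i - \Psi_i)^2 \to 0, \qquad \int_{S^2} (2q_i - F_i^2)^2 \to 0.
\ee
(For the second limit, expand the square and use $\limsup \int_{S^2} q_i^2 \leq \pi$.)

Let $\tau_i$ be the M\"obius transformations given by {\bf B}, and put
$$\w F_i = |\tau_i'|^{1/2} F_i \circ \tau_i, \qquad \w \Psi_i = |\tau_i'|^{1/2} \Psi_i \circ \tau_i, \qquad \w q_i = |\tau_i'| \, q_i \circ \tau_i .$$
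This substitution preserves both integrals in \eqref{two}. In a subsequence, $\w F_i \to 1$ almost everywhere and the two integrands
tend to $0$ almost everywhere. Hence $\w q_i \to \frac12$, and then $\w \Psi_i \to 1$, almost everywhere. In other words,
\be \label{ae}
\lambda_i^2 \, |\tau_i'| \, (\psi_i \circ \tau_i)^2 \to 1 \quad \text{a.e.~on } S^2.
\ee

It remains to see that the $\tau_i$ do not diverge. The functions $\ell_i = \lambda_i^{-2} |\tau_i'|^{-1}$ are affine, and by \eqref{ae} they
are bounded at four non-coplanar points. A subsequence therefore converges uniformly to an affine function $\ell$, and again by
\eqref{ae}, $\ell \geq \min \psi^2 > 0$ on $S^2$. Thus $\max |\tau_i'| / \min |\tau_i'|$ is bounded. Since $\int_{S^2} |\tau_i'|^2 = 4\pi$,
the functions $|\tau_i'|$ are uniformly bounded above and below. In a further subsequence, $\tau_i$ converges smoothly to a M\"obius
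transformation $\tau$ and $\lambda_i \to \lambda \in (0, \infty)$. Then \eqref{ae} gives
$$\tau^* \g = (\psi \circ \tau)^4 |\tau'|^2 \g_0 = \lambda^{-4} \g_0,$$
so that $\g$ is round.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If there is no such $H_0$, there are static vacuum solutions whose data $(\g_i, H_i)$ satisfy the hypotheses on $\g$ with fixed $C$ and
$\mu_0$, and $\sup |H_i| \to 0$. By the Arzel\`a-Ascoli theorem, a subsequence of $\g_i$ converges in $C^4$ to a metric $\g$, which is round
by Theorem \ref{round}. Hence $D^2 K_{\g_i} \to 0$ uniformly. However, a maximum point of $K_{\g_i}$ is a critical point with
$K_{\g_i} > 0$, by the Gauss-Bonnet theorem. At such a point $|D^2 K_{\g_i}| \geq \mu_0$, a contradiction.
\end{proof}

\begin{remark}
{\rm The equations \eqref{stat} were used only through scalar-flatness and \eqref{mc}. Theorem \ref{round} thus holds for all smooth
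scalar-flat AF metrics on $M$ whose mass is at most the capacity of $\Si$.}
\end{remark}

\section{Appendix}

For completeness we prove \eqref{flux}. The argument is that of Miao \cite{M2}, which builds on Stern \cite{St} and on
\cite{MW}, \cite{AMO}. We first show that for any scalar-flat AF metric on $M$,
\be \label{basic}
3\int_\Si p^2 \leq 4\pi + \int_\Si Hp.
\ee

The regular level sets of $\f$ are connected. Indeed, by the maximum principle each component encloses $\Si$, and $\f$ would be constant
between two such components. Let $W = |d\f|$. Where $W > 0$, let $n = \nabla \f / W$, and let $A$, $H$ and $K$ be the second fundamental
form, mean curvature and Gauss curvature of the level set. Then $n(W) = -HW$, and the Bochner and Gauss equations give
$$\D W = W\big(\tfrac12 |A|^2 + \tfrac12 H^2 + |d^T \log W|^2 - K\big) \geq W\big(\tfrac34 H^2 - K\big),$$
where $d^T$ is the tangential derivative. The vector field $X = \nabla W + 3(1-\f)^{-1} W \nabla \f$ therefore satisfies
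$$\dv X \geq W\Big[\frac34 \Big(H - \frac{2W}{1-\f}\Big)^2 - K\Big] \geq -KW.$$

To deal with critical points, let $X_\eta$ be defined as $X$, with $W$ replaced by $(W^2 + \eta)^{1/2}$, $\eta > 0$. Fix a regular value
$t < 1$. By the Bochner formula, $\dv X_\eta \geq -cW$ on $\{\f \leq t\}$, with $c$ independent of $\eta$. Apply the divergence theorem to
$X_\eta$ and let $\eta \to 0$. Fatou's lemma, the coarea formula, Sard's theorem and the Gauss-Bonnet theorem give
$$\int_{\{\f = t\}} \langle X, n \rangle - \int_\Si \langle X, N \rangle \ \geq \int_{\{\f \leq t, \, W > 0\}} \dv X
\ \geq \ -\int_0^t \Big(\int_{\{\f = s\}} K\Big) ds \ \geq \ -4\pi t.$$
By \eqref{exp}, $X = O(r^{-3})$, so the first term tends to $0$ as $t \to 1$. On $\Si$ one has $\langle X, N \rangle = 3p^2 - Hp$. This proves
\eqref{basic}.

Now for $\kappa > 0$ let $v = 1 + (\kappa - 1)\f$. The metric $v^4 g$ is scalar-flat, is AF after a dilation of the coordinates, and induces
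$\g$ on $\Si$. Its capacity potential is $\kappa \f / v$, so that $p$ and $H$ are replaced by $\kappa p$ and $H + 4(\kappa - 1)p$. Writing
$x = \|p\|_{L^2(\Si)}$, the inequality \eqref{basic} for $v^4 g$ gives
$$\kappa(4 - \kappa) x^2 \leq 4\pi + \kappa \int_\Si Hp \leq 4\pi + \kappa \e x.$$
The choice $\kappa = 2\sqrt{\pi}/x$ yields $x \leq \sqrt{\pi} + \frac14 \e$, which is \eqref{flux}.

\begin{thebibliography}{99}

\bibitem{AMO} V. Agostiniani, L. Mazzieri and F. Oronzio, A Green's function proof of the positive mass theorem,
Comm. Math. Phys. 405 (2024), no. 54.

\bibitem{A1} M. T. Anderson, The Bartnik quasi-local mass conjectures, Beijing J. Pure Appl. Math. 1 (2024).
Theorem numbers refer to the arXiv version of August 2023.

\bibitem{A2} M. T. Anderson, Recent progress and problems on the Bartnik quasi-local mass,
Pure Appl. Math. Q. 15 (2019), arXiv:1903.03822.

\bibitem{AJ} M. T. Anderson and J. L. Jauregui, Embeddings, immersions and the Bartnik quasi-local mass conjectures,
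Ann. Henri Poincar\'e 20 (2019), 1651--1698.

\bibitem{AK} M. T. Anderson and M. A. Khuri, On the Bartnik extension problem for the static vacuum Einstein equations,
Class. Quantum Grav. 30 (2013), 125005.

\bibitem{Ba1} R. Bartnik, New definition of quasilocal mass, Phys. Rev. Lett. 62 (1989), 2346--2348.

\bibitem{Ba2} R. Bartnik, Mass and 3-metrics of non-negative scalar curvature,
Proc. ICM (Beijing, 2002), Vol. II, 231--240.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality,
Ann. of Math. 138 (1993), 213--242.

\bibitem{Br} H. L. Bray, Proof of the Riemannian Penrose inequality using the positive mass theorem,
J. Differential Geom. 59 (2001), 177--267.

\bibitem{BrM} H. L. Bray and P. Miao, On the capacity of surfaces in manifolds with nonnegative scalar curvature,
Invent. Math. 172 (2008), 459--475.

\bibitem{BM} G. L. Bunting and A. K. M. Masood-ul-Alam, Nonexistence of multiple black holes in asymptotically Euclidean static
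vacuum space-time, Gen. Relativity Gravitation 19 (1987), 147--154.

\bibitem{CFW} S. Chen, R. L. Frank and T. Weth, Remainder terms in the fractional Sobolev inequality,
Indiana Univ. Math. J. 62 (2013), 1381--1397. Numbering as in arXiv:1205.5666.

\bibitem{ES} C. J. Earle and A. Schatz, Teichm\"uller theory for surfaces with boundary,
J. Differential Geom. 4 (1970), 169--185.

\bibitem{He} M. Herzlich, A Penrose-like inequality for the mass of Riemannian asymptotically flat manifolds,
Comm. Math. Phys. 188 (1997), 121--133.

\bibitem{HM} S. Hirsch and P. Miao, A positive mass theorem for manifolds with boundary,
Pacific J. Math. 306 (2020), 185--201.

\bibitem{L} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities,
Ann. of Math. 118 (1983), 349--374.

\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 2,
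Rev. Mat. Iberoamericana 1 (1985), no. 2, 45--121.

\bibitem{MMT} C. Mantoulidis, P. Miao and L.-F. Tam, Capacity, quasi-local mass, and singular fill-ins,
J. Reine Angew. Math. 768 (2020), 55--92.

\bibitem{M1} P. Miao, Positive mass theorem on manifolds admitting corners along a hypersurface,
Adv. Theor. Math. Phys. 6 (2002), 1163--1182.

\bibitem{M2} P. Miao, Mass, capacitary functions, and the mass-to-capacity ratio,
Peking Math. J., doi:10.1007/s42543-023-00071-7, arXiv:2207.03467.

\bibitem{MT} P. Miao and L.-F. Tam, Evaluation of the ADM mass and center of mass via the Ricci tensor,
Proc. Amer. Math. Soc. 144 (2016), 753--761.

\bibitem{MW} O. Munteanu and J. Wang, Comparison theorems for 3D manifolds with scalar curvature bound,
Int. Math. Res. Not. (2023), 2215--2242.

\bibitem{St} D. Stern, Scalar curvature and harmonic maps to $S^1$, J. Differential Geom. 122 (2022), 259--269.

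\bibitem{T} M. E. Taylor, Partial Differential Equations II, Applied Math. Sciences 116, Springer, New York, 1996.

\end{thebibliography}

\end{document}
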